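\documentclass[12pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\pO}{\partial\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\mathcal S}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\title{Uniqueness of the Ergodic Profile and Optimal Rate of Convergence for a Degenerate Diffusive Hamilton-Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This article concerns the equation $u_t-\Delta_pu+|Du|^q=f(x)$, $q>p>2$, in a bounded domain. Its solutions survive boundary gradient blow-up when the Dirichlet condition is taken in the viscosity sense. For every smooth $f$, with no condition on its sign or on its zeros, we prove that the solution of the associated ergodic problem is unique up to constants. When the ergodic constant $c$ is negative, we prove a comparison result for the stationary Dirichlet problem, which has no zeroth order term. We then show that $u+c^+t$ converges uniformly, at the optimal rate $t^{-1/(p-2)}$ if $c>0$, or if $c<0$ and the boundary datum is $C^2$. The main tool is a weighted inequality for the flux through level sets. It takes the place of the Strong Comparison Principle, which is not known for the $p$-Laplacian.
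\end{abstract}

\noindent{\bf Key-words:} viscous Hamilton-Jacobi equations, $p$-Laplacian, ergodic problem, state constraints, comparison principle, rate of convergence.

\section{Introduction and Main Results}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$, and let $q>p>2$. We study the problem
\begin{align}
u_t-\Delta_pu+|Du|^q&=f(x)&&\text{in }\Omega\times(0,\infty),\label{pb}\\
u(x,0)&=u_0(x)&&\text{on }\Ob,\\
u(x,t)&=g(x)&&\text{on }\pO\times(0,\infty),\label{bd}
\end{align}
where $\Delta_pu=\dv(|Du|^{p-2}Du)$, and $u_0$, $g$ are continuous and agree on $\pO$. \emph{Throughout, $f$ is the restriction to $\Ob$ of a $C^\infty$ function on $\R^N$.}

Since $q>p$, the gradient may blow up on $\pO$, and $u$ may then detach from $g$. Barles and Da Lio \cite{BD} for $p=2$, and Attouchi and Barles \cite{AB} for $p>2$, showed that there is a unique global continuous solution if \eqref{bd} is read in the viscosity sense. Its behavior for large $t$ is tied to the ergodic problem with state constraints
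\begin{equation}\label{erg}
-\Delta_p\phi+|D\phi|^q=f+c\ \text{ in }\Omega,\qquad -\Delta_p\phi+|D\phi|^q\ge f+c\ \text{ on }\pO,
\end{equation}
and to the stationary generalized Dirichlet problem
\begin{equation}\label{stat}
-\Delta_pv+|Dv|^q=f\ \text{ in }\Omega,\qquad v=g\ \text{ on }\pO.
\end{equation}
By \cite{AB}, \eqref{erg} is solvable for exactly one constant $c$, and $u+c^+t$ is bounded.

For $p=2$, the uniqueness of $\phi$, comparison for \eqref{stat} and the convergence of $u+c^+t$ are due to Lasry and Lions \cite{LL} and Tabet Tchamba \cite{T}. These results use the convexity of the equation and the strong maximum principle for differences of solutions. For $p>2$ the equation is not convex, and its linearization degenerates on the unknown set $\{D\phi=0\}$. For this reason, both convergence and comparison for the stationary problem were left open in \cite{AB}.

Earlier work on the degenerate case relies on additional structure. Barles and Busca \cite{BB} prove comparison for equations that do not depend on $x$. For $q\le p$, Leonori and Porretta \cite{LP} prove the uniqueness of the ergodic function under the sign condition $\sup f+c<0$. The same condition is used for non-divergence operators in \cite{BDL}, and further comparison results are collected in \cite{LPR}. For $f=g=0$, Lauren\c cot and Stinner \cite{LS} describe the decay, of order $t^{-1/(p-2)}$, of small solutions of one sign.

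Our first result requires no sign condition.

\begin{theor}\label{th-erg}
Let $(c,\phi)$ solve \eqref{erg}. Every bounded usc subsolution of the equation in $\Omega$ differs from $\phi$ by a constant. In particular, $\phi$ is unique up to constants. Moreover, there is $C$ such that, if $\tilde f\in C(\Ob)$, $\|\tilde f-f\|_\infty\le1$, and $(\tilde c,\tilde\phi)$ is any solution of \eqref{erg} with source $\tilde f$, then
\begin{equation}\label{stab}
\osc_{\Ob}(\tilde\phi-\phi)\le C\|\tilde f-f\|_\infty^{1/(p-1)}.
\end{equation}
\end{theor}

It follows that \eqref{stat} has no solution if $c>0$, and that for $c=0$ its solutions are the functions $\phi+k$ lying below $g$ on $\pO$. In the remaining case we have a Strong Comparison Result. We say that $g$ is $C^2$ if it is the restriction of a function in $C^2(\R^N)$, again denoted by $g$.

\begin{theor}\label{th-dir}
Assume that $c<0$. If $z$ is a bounded usc subsolution and $y$ a bounded lsc supersolution of \eqref{stat}, then $z\le y$ in $\Omega$. Problem \eqref{stat} has a unique continuous solution $v$. If $g$ is $C^2$ and $\tilde f\in C(\Ob)$ is close enough to $f$, then every continuous solution $\tilde v$ with source $\tilde f$ satisfies $\|\tilde v-v\|_\infty\le C\|\tilde f-f\|_\infty^{1/(p-1)}$.
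\end{theor}

These estimates lead to our main result on the evolution problem.

\begin{theor}\label{th-time}
Let $u$ solve \eqref{pb}--\eqref{bd}. As $t\to\infty$, $u(\cdot,t)+c^+t$ converges uniformly to a function $u_\infty$, which is the solution of \eqref{stat} if $c<0$, and is $\phi$ plus a constant if $c\ge0$. If $c>0$, or if $c<0$ and $g$ is $C^2$, then
\begin{equation}\label{rate}
\|u(\cdot,t)+c^+t-u_\infty\|_\infty\le C(1+t)^{-1/(p-2)}\qquad\text{for }t\ge0,
\end{equation}
where $C$ depends on $u_0$ only through a bound for $\|u_0\|_\infty$.
\end{theor}

The exponents $1/(p-1)$ and $1/(p-2)$ are optimal; see Section \ref{sec-opt}. We claim no rate when $c=0$. The proofs use a finite number of derivatives of $f$, depending only on $N,p,q$. We do not determine the smallest such number (see Remark \ref{rem-k}).

Let us explain the method. The difference $w$ between $\phi$ and a nearby solution solves a linear equation, with a diffusion of order $|D\phi|^{p-2}$ and a drift of order $|D\phi|^{q-1}$. Integrating it over $\{w>k\}$ bounds the flux of $w$ through its level sets by the integral of the drift term. The next theorem gives the converse bound, with a small factor on small sets.

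\begin{theor}[Flux inequality]\label{th-flux}
Let $h\in C^\infty(\R^N)$ and $R,L>0$. There are $C,\theta>0$ with the following property. Let $U\subset B_R$ be open, and let $\phi\in C^1(U)$ be a weak solution of $-\Delta_p\phi+|D\phi|^q=h$ with $|D\phi|\le L$. Let $I$ be a bounded open interval, and let $w:U\to I$ be locally Lipschitz and proper (preimages of compact sets are compact). If
\begin{equation}\label{fluxhyp}
\int_{\{s<w<t\}}|D\phi|^{p-2}|Dw|^2\le F\,(t-s)\qquad\text{for all }s<t,
\end{equation}
then
\[
\int_U|D\phi|^{q-1}|Dw|\le C\,|U|^\theta F.
\]
\end{theor}

The set $\{D\phi=0\}$ may have interior points and may cut $U$ into infinitely many pieces. Hence the weighted Sobolev inequality of Damascelli and Sciunzi \cite{DS}, which needs a source of strict sign, is false here. We show that a weighted Poincar\'e inequality still holds up to an error $\eta$, once $O(\eta^{-\eps})$ levels of $w$ are removed. To count these levels we replace $h$ by its Taylor polynomials and use semialgebraic geometry, in the spirit of Yomdin \cite{Y}.

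The paper proceeds as follows. Section 2 recalls the results of \cite{AB} and shows that the gradient of a stationary solution tends to infinity at each singular boundary point. Theorem \ref{th-flux} is proved in Section 3, Theorems \ref{th-erg} and \ref{th-dir} in Section 4, and Theorem \ref{th-time} in Section 5. The Appendix contains two Lipschitz estimates and the semialgebraic lemma.

\section{Preliminaries and Behavior of the Gradient at the Boundary}

We write
\[
\A[v]=-\Delta_pv+|Dv|^q,\quad \mathbf a(\xi)=|\xi|^{p-2}\xi,\quad d(x)=\operatorname{dist}(x,\pO),\quad \beta=\frac{q-p}{q-p+1}.
\]
For $h\in C(\Ob)$, $P(h,g)$ denotes problem \eqref{stat} with source $h$. Solutions are continuous viscosity solutions. A \emph{constrained} solution or supersolution is one for which the supersolution inequality holds on all of $\pO$. We use the following results of \cite{AB}, valid for continuous data.

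\begin{enumerate}[(F1)]
\item Subsolutions of the generalized Dirichlet problems are at most $g$ on the boundary. Let $z,y\in C(\Ob\times[0,T])$ be a subsolution and a supersolution of $u_t+\A[u]=h$ in $\Omega\times(0,T)$. Assume that the supersolution inequality also holds at the lateral boundary points where $y<z$. If $z\le y$ at $t=0$, then $z\le y$. (This is the parabolic comparison result, with the traces of $z$ as data.)
\item A bounded usc subsolution of $\A[v]\le K$ in $\Omega$ extends to $C^{0,\beta}(\Ob)$, and its seminorm $[v]_\beta$ is bounded in terms of $K,p,q,\Omega$.
\item If $h_1<h_2$ on $\Ob$, a bounded usc subsolution of $P(h_1,g)$ lies below any bounded lsc supersolution of $P(h_2,g)$ in $\Omega$. If a term $\lambda v$ with $\lambda>0$ is added to the equation, comparison holds with $h_1=h_2$, and a solution exists.
\item Each $h$ has a unique ergodic constant $c(h)$.
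\end{enumerate}

A constrained solution solves the generalized Dirichlet problem for every larger $g$. So $c(h)$ is nonincreasing in $h$ by (F3), and clearly $c(h+\delta)=c(h)-\delta$. If $c(h)\le0$, then $P(h,g)$ has a solution. Indeed, the solutions with the term $\lambda v$ lie between a sufficiently negative ergodic solution and a large affine function of large slope. By (F2) they converge along a sequence $\lambda\to0$. The limit is bounded in terms of $\|h\|_\infty$ and $\|g\|_\infty$.

\begin{lem}\label{loc}
Let $v$ solve $P(h,g)$. Let $D$ be relatively open in $\Ob$, with relative boundary $\partial D$, and let $z\in C(\overline D)$ and $\eta>0$.
\begin{enumerate}[(i)]
\item If $\A[z]\le h-\eta$ in $D\cap\Omega$, $z\le g$ on $D\cap\pO$ and $z\le v$ on $\partial D$, then $z\le v$ in $D$.
\item If $\A[z]\ge h+\eta$ in $D\cap\Omega$ and at the points of $D\cap\pO$ where $z<g$, and if $z\ge v$ on $\partial D$, then $z\ge v$ in $D$.
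\end{enumerate}
\end{lem}
\begin{proof}
Suppose in (i) that $m=\max(z-v)>0$. Consider the function equal to $\max(v,z-m+\eta t)$ in $D$ and to $v$ elsewhere. For $t<m/\eta$ it is a continuous subsolution of $u_t+\A[u]=h$, at most $g$ on $\pO$, and equal to $v$ at $t=0$. By (F1) it stays below $v$, which is absurd. For (ii), use $\min(v,z+m-\eta t)$ with $m=\max(v-z)$.
\end{proof}

We shall often use the rescaling
\begin{equation}\label{scal}
v_r(y)=r^{-\beta}\big(v(x_0+ry)-v(x_0)\big),
\end{equation}
which preserves $[v]_\beta$ and multiplies the source by $r^{q(1-\beta)}$.

\begin{lem}\label{int}
A solution of $\A[v]=h$ in $\Omega$ is a weak solution of class $C^{1,\alpha}_{loc}$, and $|Dv|\le Cd^{\beta-1}$. The estimates depend on $h$ only through $\|h\|_\infty$. If $h$ is smooth, then $v$ is smooth in $\{Dv\ne0\}$.
\end{lem}
\begin{proof}
A local Lipschitz bound is proved in Appendix A, and \eqref{scal} turns it into $|Dv|\le Cd^{\beta-1}$. Locally we may therefore replace $|Dv|^q$ by a bounded Lipschitz function of $Dv$. Viscosity solutions of such equations are weak solutions \cite{MO}. The interior $C^{1,\alpha}$ estimates of \cite{DiB,To} and Schauder theory give the rest.
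\end{proof}

For the remainder of this section, $g$ is $C^2$ and $v$ solves $P(h,g)$. For $x_0\in\pO$ we put
\[
\Theta_v(x_0,r)=r^{-\beta}\osc_{\Omega\cap B_r(x_0)}v .
\]

\begin{lem}\label{bdry}
There are $C,\eps_0,r_0>0$, depending on $h$ only through $\|h\|_\infty$, such that:
\begin{enumerate}[(i)]
\item $v\le g+Cd$ in $\Omega$;
\item if $v\ge g-Kd$ in $\Omega\cap B_r(x_0)$, then $|Dv|\le C(K,r)$ in $\Omega\cap B_{3r/4}(x_0)$;
\item if $r\le r_0$ and $\Theta_v(x_0,r)<\eps_0$, then $|v-g|\le Cr^{\beta-1}d$ in $\Omega\cap B_{r/4}(x_0)$, and $Dv_r$ is bounded in $C^{0,\alpha}$, up to the boundary, in $B_{1/8}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $B_s(z)$ is an exterior tangent ball of fixed radius, then $g+C(|x-z|-s)$ is a strict supersolution for large $C$.

(ii) For $x\in\Omega\cap B_{3r/4}(x_0)$ with $d(x)$ small, the function $V(y)=(v(x+d(x)y)-g(x))/d(x)$ is bounded in $B_{1/2}$. By Lemma \ref{int}, $d(x)|DV|^{q-p+1}\le C$ there, so that $|\Delta_pV|\le C(1+|DV|^{p-1})$. The interior estimates of \cite{DiB,To} bound $DV(0)=Dv(x)$.

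(iii) Rescale to $x_0=0$, $r=1$. If $r_0$ is small, so are the source, $Dg$, $D^2g$ and the curvature of the boundary. For $y\in\pO\cap B_{1/2}$ with outer normal $n$, let $\psi(x)=\kappa(1-|x-y-n|^{-N})$. The ball $B_2(y+2n)$ is exterior. Hence $\psi\ge0$ on $\Ob$ and $\psi\ge\kappa/C$ on $\Ob\cap\partial B_{1/2}(y)$.

In $\Ob\cap B_{1/2}(y)$ we have $-\Delta_p\psi\ge\kappa^{p-1}/C$ and $|D\psi|^q\le C\kappa^q$. Fixing $\kappa$ small and then $r_0$, we get $\A[g-\psi]<h<\A[g+\psi]$ there. If $\eps_0$ and $r_0$ are small compared with $\kappa$, the minimum of $v-g+\psi$ over $\Ob\cap\overline B_{1/2}(y)$ is not attained on the sphere. It is thus attained at a boundary point where $v\ge g$, and so it is nonnegative. In the same way $v-g-\psi\le0$. Hence $|v-g|\le Cd$ in $B_{1/4}$. The proof of (ii) and the boundary $C^{1,\alpha}$ estimate of \cite{Li} complete the argument.
\end{proof}

Next comes a Liouville theorem. For $p=2$, see \cite{FPS} for the Dirichlet condition and \cite{N} for state constraints.

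\begin{lem}\label{liou}
Let $H=\{x_N>0\}$ and $\gamma\in(-\infty,+\infty]$. Let $V$ solve $\A[V]=0$ in $H$, with $[V]_\beta\le\Lambda$ on $\overline H$. Assume that $V\le\gamma$ on $\partial H$, and that the supersolution inequality holds at the points of $\partial H$ where $V<\gamma$. Then $V=V(x_N)$. If $V$ is not constant, then $V'\le V'(1)<0$ on $(0,1]$.
\end{lem}
\begin{proof}
Suppose that $V(x^0+t^0e)-V(x^0)=4m>0$ for a unit vector $e\perp e_N$ and some $t^0>0$. Choose $\kappa,s>0$ with $\kappa t^0+\Lambda s^\beta\le m$. For $\lambda,\mu\in(0,1)$, $x\in\overline H$ and $t\ge0$, put $y=x+te+se_N$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
\Phi(x,t)=\mu\big(V(y)-V(x)\big)-\kappa t-(1-\mu)\big(V(x)+\lambda\langle x\rangle\big).
\]
Since $\beta<1$, the last bracket is bounded below and $\Phi$ attains its maximum at some $(x,t)$. For fixed $\lambda$ and $\mu\to1$, this maximum is at least $3m-o(1)$. Hence $V(y)-V(x)>m\ge\Lambda s^\beta$. It follows that $t>0$, and that $V(x)<\gamma$ if $x\in\partial H$.

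As $t>0$, we have $\mu\,\partial_eV(y)=\kappa$. Also $y_N\ge s$. By Lemma \ref{int} and Schauder estimates, $V$ is smooth near $y$ and $|DV(y)|+|D^2V(y)|\le C(\kappa,s)$. The smooth function $\mu V(\cdot+te+se_N)-(1-\mu)\lambda\langle\cdot\rangle$ touches $V$ from below at $x$, up to a constant. Therefore
\[
0\le\A[\mu V](y)+C(\kappa,s)\lambda(1-\mu)\le-(\mu^{p-1}-\mu^q)\kappa^q+C(\kappa,s)\lambda(1-\mu).
\]
This is false if we take first $\lambda$ small and then $\mu$ close to $1$.

So $V=V(x_N)$, and $z=|V'|^{p-2}V'$ solves $z'=|z|^{q/(p-1)}$ on $(0,\infty)$. A nonzero solution never vanishes, and a positive one blows up. Hence $z$ is either zero, or negative and increasing.
\end{proof}

The \emph{singular set} $\Sg$ of $v$ consists of the points $x_0\in\pO$ with $\Theta_v(x_0,r)\ge\eps_0$ for all $r\le r_0$. Near any other boundary point, $v$ is Lipschitz and takes the boundary values $g$, by Lemma \ref{bdry}. So $\Sg$ is compact, and it contains every boundary point where $v<g$.

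\begin{propo}\label{sing}
If $x_0\in\Sg$, then $|Dv(x)|\to\infty$ as $x\to x_0$ in $\Omega$, and no smooth function touches $v$ from below at $x_0$. In particular, $v$ is a constrained solution if $\Sg=\pO$.
\end{propo}
\begin{proof}
Let $x_n\to x_0$, and let $y_n\in\pO$ be the projection of $x_n$. For $2|y_n-x_0|\le r\le r_0$ we have $\Theta_v(y_n,r)\ge2^{-\beta}\Theta_v(x_0,r/2)\ge\eps_0/2$. Let $r_n$ be the smallest of the numbers $2^{j+4}d(x_n)$, $j\ge0$, with $\Theta_v(y_n,r_n)\ge\eps_0/2$. Then $r_n\to0$.

Rescale around $y_n$ at scale $r_n$. By (F2) and the stability of viscosity solutions, a subsequence converges, after a rotation, to a nonconstant $V$ as in Lemma \ref{liou}, with $\gamma=\lim r_n^{-\beta}(g-v)(y_n)$. The gradients converge uniformly near the rescaled points $x_n$. This follows from Lemma \ref{int} if $j=0$, and from Lemma \ref{bdry}(iii) at radius $r_n/2$ if $j\ge1$. Hence, along the subsequence,
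\[
\liminf r_n^{1-\beta}|Dv(x_n)|\ge|V'(1)|>0,
\]
which proves the first claim.

If $v\ge v(x_0)-C|x-x_0|$ near $x_0$, a blow-up at $x_0$ gives a nonconstant $V$ with $V\ge V(0)$. This contradicts Lemma \ref{liou}.
\end{proof}

\section{The Flux Inequality for the Degenerate Elliptic Problem}

In this section $h,U,\phi$ are as in Theorem \ref{th-flux}. Constants do not depend on $U$, $\phi$ or $w$. We put
\[
\rho=|D\phi|\le L,\qquad \E(\psi)=\int_U\rho^{p-2}|D\psi|^2 .
\]
Test functions $\psi$ are Lipschitz, have compact support in $U$, and are extended by zero.

\subsection{A second order estimate}

The following estimate is of a classical type; compare \cite{DS}.

\begin{lem}\label{boch}
For $m\ge p$ we have $\rho^{m/2}\in W^{1,2}_{loc}(U)$ and
\begin{equation}\label{b1}
\int|D\rho^{m/2}|^2\psi^2\le C\int\rho^m(|D\psi|^2+\psi^2)+C\int|Dh|\rho^{m-p+1}\psi^2 .
\end{equation}
Moreover, $h=0$ a.e.\ on $\{\rho=0\}$, and $\int_{\{\rho>0\}}h^2\rho^{2-p}\psi^2$ is bounded by the right-hand side of \eqref{b1} with $m=p$.
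\end{lem}
\begin{proof}
In the open set $\{\rho>0\}$ the function $\phi$ is smooth, and its derivatives $\phi_i$ satisfy
\[
-\dv(D\mathbf a(D\phi)D\phi_i)+q\rho^{q-2}D\phi\cdot D\phi_i=\partial_ih .
\]
Let $G\ge0$ be smooth, nondecreasing and zero near $0$. Test with $G(\rho)\phi_i\psi^2$ and sum over $i$. The term containing $G'$ is $G'(\rho)\rho\,\psi^2D\mathbf a(D\phi)D\rho\cdot D\rho\ge0$. Using Young's inequality and $\rho^q\le C\rho^{p-1}$, we get
\[
\int G(\rho)\rho^{p-2}|D^2\phi|^2\psi^2\le C\int G(\rho)\big[\rho^p(|D\psi|^2+\psi^2)+|Dh|\rho\psi^2\big].
\]
Let $G(\rho)$ increase to $\rho^{m-p}$ on $\{\rho>0\}$. This bounds $\int_{\{\rho>0\}}\rho^{m-2}|D^2\phi|^2\psi^2$ by the right-hand side of \eqref{b1}.

Cutting off small values of $\rho$ and passing to the limit, we see that $\rho^{m/2}$ and $\mathbf a(D\phi)$ belong to $W^{1,2}_{loc}$, with derivatives that vanish a.e.\ on $\{\rho=0\}$. This gives \eqref{b1} and $h=0$ a.e.\ on $\{\rho=0\}$. Finally, on $\{\rho>0\}$ the equation gives $h^2\rho^{2-p}\le C\rho^{p-2}|D^2\phi|^2+C\rho^p$.
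\end{proof}

\subsection{A weight attached to the source}

Call $t\in(0,1]$ \emph{admissible} for $h$ at $x$ if $t\sup_{B_t(x)}|Dh|\le\inf_{B_t(x)}|h|$. A sufficient condition is $t\sup_{B_t(x)}|Dh|\le|h(x)|/2$. Let $\ell_h(x)$ be the supremum of the admissible $t$, or $0$ if there is none. If $t$ is admissible at $x$ and $|x-y|<t$, then $t-|x-y|$ is admissible at $y$. So $\ell_h$ is $1$-Lipschitz. We define
\[
W=\ell_h|h|,\qquad\text{and note that}\quad \ell_h^2|Dh|\le W\le|h| .
\]
The next two lemmas are the only places where the higher derivatives of $h$ are estimated.

\begin{lem}\label{remez}
Let $n\ge2$ and $\alpha>0$. If a ball $B$ of radius $r\le1$ meets $B_R$, and $X\subset B$ satisfies $|X|\ge\alpha|B|$, then
\[
r^2\sup_B|Dh|\le\frac C{|B|}\int_XW+Cr^n,\qquad C=C(n,\alpha).
\]
\end{lem}
\begin{proof}
Let $P$ be the Taylor polynomial of $h$ of degree $n-1$ at the center of $B$, and let $M=\sup_B|P|$. On $2B$ we have $|h-P|\le Cr^n$ and $r|Dh|\le C(M+r^n)$. If $M\le Kr^n$, we are done. Otherwise we use the Remez inequality, by which $|P|\ge M/C$ on half of $X$. If $K$ is large, then $|h|\ge M/C$ and $\ell_h\ge r/C$ at these points. So $W\ge rM/C\ge r^2\sup_B|Dh|/C$ there.
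\end{proof}

\begin{lem}\label{cells}
Let $\eps\in(0,1)$. For all small $\eta>0$ there is a family of at most $C\eta^{-\eps}$ bounded open sets, called cells, with the following property. If $\psi:\R^N\to[0,1]$ is Lipschitz, is supported in $B_R$, and vanishes on at least half of each cell, then
\[
\int W\psi\le C\eta^{-\eps}\int W|D\psi|+C\eta,\qquad C=C(\eps).
\]
\end{lem}
\begin{proof}
Cover $B_R$ by $C\eta^{-\eps/2}$ disjoint cubes $Q$ of side $r=\eta^{\eps/2N}$. On the $r$-neighborhood of $Q$ we have $\|h-P\|_{C^1}\le\eta^3$, where $P$ is a Taylor polynomial whose degree depends only on $\eps$ and $N$. Let $\widetilde W=\min(\ell_P,r)|P|$.

Consider $x\in Q$ with $\max(|h(x)|,|P(x)|)\ge\eta^2$. Then $|h(x)|$ and $|P(x)|$ are comparable. If $t\le r$ is admissible at $x$ for one of $h,P$, then $t/4$ is admissible for the other, by the sufficient condition above. So at such points
\begin{equation}\label{WW}
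\widetilde W/C\le W\le C\widetilde W/r .
\end{equation}

Let $X_i=\{x\in Q:2^{-i}<\widetilde W\le2^{1-i}\}$ for the integers $i$ with $2^{-i}\ge\eta^2$. At most $C|\log\eta|$ of these sets are nonempty, and $W\le C\eta$ on the rest of $Q$. By the Tarski-Seidenberg theorem, they are semialgebraic of bounded complexity. Lemma \ref{semi} in Appendix B splits each $X_i$, up to a set of measure $\eta^2$, into at most $C|\log\eta|^N$ disjoint open sets satisfying a uniform $L^1$ Poincar\'e inequality. These are the cells.

On each cell $X$ we have $\int_X\psi\le C\int_X|D\psi|$, since $\psi$ vanishes on half of $X$. By \eqref{WW}, $\int_XW\psi\le Cr^{-1}\int_XW|D\psi|$. We sum over the cells. The remaining part of $B_R$ contributes at most $C\eta$.
\end{proof}

\subsection{Two weighted inequalities}

\begin{lem}\label{two}
Let $0\le\psi\le1$ and $E=\{\psi>0\}$. Then
\begin{equation}\label{w1}
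\int W|D(\psi^2)|\le C\,\E(\psi)^{1/2}\Big(\E(\psi)+\int_E(\rho^p+W)\Big)^{1/2}.
\end{equation}
Moreover, for every $n\ge1$, if $|E|$ is small enough,
\begin{equation}\label{w2}
\int\rho^p\psi^2\le C\,\E(\psi)+C\int_EW+C|E|^n,\qquad C=C(n).
\end{equation}
\end{lem}
\begin{proof}
Apply the last assertion of Lemma \ref{boch} to $\ell_h\psi$. Since $\ell_h^2|Dh|\le W$ and $\rho\le L$,
\[
\int_{\{\rho>0\}}W^2\rho^{2-p}\psi^2\le C\E(\psi)+C\int_E(\rho^p+W).
\]
As $W=0$ a.e.\ on $\{\rho=0\}$, the Cauchy-Schwarz inequality gives \eqref{w1}.

For \eqref{w2}, let $\alpha\in(0,1/2)$ be a small constant, to be fixed. Call a ball $B$ \emph{dense} if $|E\cap B|\ge\alpha|B|$. Dense balls have radius at most $s_0=(|E|/\alpha|B_1|)^{1/N}$, and we may assume that $s_0\le1/50$. Put
\[
r(x)=\sup\big\{s-|x-y|/10:\ B_s(y)\text{ is dense}\big\}.
\]
This function is $1/10$-Lipschitz, at most $s_0$, and positive on the open set $E$. For $x\in E$, the ball $B^x=B_{2r(x)}(x)$ is not dense, and $r$ is comparable to $r(x)$ on it.

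Let $z\in W^{1,2}(\R^N)$ vanish outside $E$. The Sobolev-Poincar\'e inequality with exponent $2+2/N$ and H\"older's inequality give
\[
\int_{B^x}z^2\le C\alpha^{1/(N+1)}\int_{B^x}r^2|Dz|^2 .
\]
By Besicovitch's covering theorem, the same holds with $\R^N$ in place of $B^x$. Take $z=\rho^{p/2}\psi$, and apply \eqref{b1} with $m=p$ to $r\psi$:
\[
\int\rho^p\psi^2\le C\alpha^{1/(N+1)}\Big(\E(\psi)+\int\rho^p\psi^2+\int_Er^2|Dh|\Big).
\]
Here $C$ is independent of $\alpha$. We fix $\alpha$ so that the middle term is absorbed.

To estimate the last integral, choose for each $x\in E$ a dense ball $B_s(y)$ with $s-|x-y|/10\ge r(x)/2$. Then $x\in B_{10s}(y)$ and $r(x)\le2s$. By Vitali's lemma, among the balls $B_{10s}(y)$ there are disjoint ones $B^j=B_{10s_j}(y_j)$ such that each $x\in E$ lies in some $5B^j$ with $r(x)\le4s_j$. We apply Lemma \ref{remez} to $5B^j$ and $X=E\cap B^j$, with exponent $nN$:
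\[
\int_Er^2|Dh|\le C\sum_j|B^j|\,s_j^2\sup_{5B^j}|Dh|\le C\sum_j\int_{E\cap B^j}(W+s_0^{nN})\le C\int_EW+C|E|^n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th-flux}}

We may assume that $F>0$ and, dividing $w$ by $F$, that $F=1$. Let $\kappa=1+1/N$. Since $q>p$, there is $\tau\in(0,1)$ with
\[
(1-\tau)p+\tau\kappa(2p-1)\le2q-p .
\]
Put $\gamma=\tau/N$. Fix $0<\eps\le\gamma/4$ so small that $(1-3\eps)(1+\gamma)-\eps\ge1+\gamma/2$.

\medskip\noindent\textbf{Step 1.} \emph{For each small $\eta>0$ there is a finite union of intervals $J_\eta$ such that}
\begin{equation}\label{Jeta}
|J_\eta|\le C\eta^{-1-\eps},\qquad\int_{\{w\notin J_\eta\}}\rho^{2q-p}\le C\eta^{1+\gamma/2}.
\end{equation}

Choose a set $\Sigma\subset\overline I$ of at most $C\eta^{-\eps}$ points as follows. It contains the endpoints of $I$. It contains a median of $w$ on each cell of Lemma \ref{cells}, where for this purpose we set $w=\inf I$ outside $U$. Finally, it contains enough quantiles of $w$ to ensure that $|\{s<w<t\}|\le\eta^\eps$ for each component $(s,t)$ of $I\setminus\Sigma$.

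Fix such a component. It contains no median, so $\{s<w<t\}$ fills at most half of each cell. For $j\ge1$ let
\[
I_j=(s+j/\eta,\,t-j/\eta),\qquad E_j=\{w\in I_j\},\qquad\psi_j=\min\big(1,\eta\operatorname{dist}(w,\R\setminus I_j)\big).
\]
Since $w$ is proper, $\psi_j$ is a test function. We have $\{\psi_j>0\}=E_j$ and $\psi_j=1$ on $E_{j+1}$. By \eqref{fluxhyp}, $\E(\psi_j)\le2\eta$.

Put $\omega_j=\int_{E_j}W$ and $\mu_j=\int_{E_j}(\rho^p+W)$, and fix an integer $n\ge1/\eps$. Inequality \eqref{w2} for $\psi_{j+1}$ gives $\mu_{j+2}\le C\eta+C\omega_{j+1}$. Lemma \ref{cells} for $\psi_j^2$, together with \eqref{w1}, gives
\[
\omega_{j+1}\le C\eta^{1/2-\eps}(\eta+\mu_j)^{1/2}+C\eta .
\]
By Young's inequality, $\mu_{j+2}\le\eta^\eps\mu_j+C\eta^{1-3\eps}$. Since $\mu_1\le C$, after $n$ iterations we have $\mu_k\le C\eta^{1-3\eps}$, where $k=2n+1$.

Now use Sobolev's inequality and \eqref{b1} with $m=2p-1$:
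\[
\Big(\int_{E_{k+1}}\rho^{\kappa(2p-1)}\Big)^{1/\kappa}\le C\int\big|D(\rho^{p-1/2}\psi_k)\big|^2\le C\E(\psi_k)+C\mu_k\le C\eta^{1-3\eps}.
\]
H\"older's inequality and $\rho\le L$ then give
\[
\int_{E_{k+1}}\rho^{2q-p}\le C\eta^{(1-3\eps)(1-\tau+\tau\kappa)}=C\eta^{(1-3\eps)(1+\gamma)}.
\]
Summing over the components proves \eqref{Jeta}, with $J_\eta$ the closed $(k+1)/\eta$-neighborhood of $\Sigma$.

\medskip\noindent\textbf{Step 2.} Let $\eta_*\le1$ be a threshold below which Step 1 applies. Put $\eta_0=\min(\eta_*,|U|^{1/4})$, $\eta_j=2^{-j}\eta_0$ and $J^j=J_{\eta_j}$. By \eqref{Jeta}, $\rho=0$ a.e.\ on $\{w\notin\bigcup_jJ^j\}$. Write $\rho^{q-1}|Dw|=\rho^{q-p/2}\cdot\rho^{p/2-1}|Dw|$. The Cauchy-Schwarz inequality and \eqref{fluxhyp}, on the sets $\{w\in J^0\}$ and $\{w\in J^{j+1}\setminus J^j\}$, give
\[
\int_U\rho^{q-1}|Dw|\le C\big(|J^0|\,|U|\big)^{1/2}+C\sum_{j\ge0}\big(|J^{j+1}|\,\eta_j^{1+\gamma/2}\big)^{1/2}\le C|U|^{1/4}+C\eta_0^{\gamma/8}.
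\]
The theorem follows with $\theta=\gamma/32$.\qed

\begin{rem}\label{rem-k}\rm
The constant in Theorem \ref{th-flux} cannot be controlled by $\|h\|_{C^k}$ if $(k+1)(q-p+1)<(N-1)(p-1)$. To see this, take a nonzero radial $\Psi\in C_c^\infty(B_{1/4})$ with $\Delta_p\Psi$ and $|D\Psi|^q$ smooth. Let $x^j$ run through a grid of mesh $r$ in the unit cube, and let $\phi=\tau r\sum_j\Psi((x-x^j)/r)$ with $\tau^{p-1}=r^{k+1}$. Then $\A[\phi]$ is bounded in $C^k$. Take $w$ equal to $j+(x_1-x_1^j)/r$ on the $j$-th bump, positive in a large ball $U$ and zero on $\partial U$. Then $F$ is of order $\tau^{p-2}r^{N-2}$, while $\int\rho^{q-1}|Dw|$ is of order $\tau^{q-1}/r$. The ratio $\tau^{q-p+1}r^{1-N}$ is unbounded as $r\to0$.
\end{rem}

\section{The Ergodic and Stationary Problems}

\subsection{The basic estimate}

Let $h$ be smooth and $g$ be $C^2$. Let $\phi$ solve $P(h,g)$, with singular set $\Sg$, and put $\rho=|D\phi|$. Where $\rho>0$ we have $\A[\mu\phi]=\mu^{p-1}h+(\mu^q-\mu^{p-1})\rho^q$. By Proposition \ref{sing}, every small enough relatively open neighborhood $O$ of $\Sg$ in $\Ob$ therefore satisfies
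\begin{equation}\label{lyap}
\rho\ge1,\qquad\A[(1-\delta)\phi]\le h-2\delta,\qquad\A[(1+\delta)\phi]\ge h+2\delta\qquad\text{in }O\cap\Omega
\end{equation}
for all small $\delta>0$. We fix such an $O\ne\Ob$, with $\pO\not\subset\overline O$ if $\Sg\ne\pO$. We keep only the finitely many components $O_i$ of $O$ that meet $\Sg$.

Let $\zeta:\Ob\to[0,1]$ be smooth, equal to $0$ near $\Sg$ and to $1$ outside a compact subset of $O$. Put
\[
D_i=O_i\cap\{\zeta<1\},\qquad\Gamma_i=O_i\cap\overline{\{0<\zeta<1\}},\qquad\Gamma=\textstyle\bigcup_i\Gamma_i .
\]
The set $\Gamma_i$ is compact and nonempty, and it contains the relative boundary of $D_i$. Since $O_i\setminus\Sg$ is connected, there are connected finite unions of open balls $Q_i\Subset Q_i'\Subset Q_i''\subset\R^N$ with
\[
\Gamma_i\subset Q_i,\qquad\overline{Q_i''}\cap\Ob\subset O_i\setminus\Sg .
\]
Let $\K=\operatorname{supp}\zeta\cup\bigcup_i(\overline{Q_i''}\cap\Ob)$. This is a compact subset of $\Ob\setminus\Sg$. So $\rho$ is bounded on $\K$, and $\phi=g$ on $\K\cap\pO$. If $\Sg=\emptyset$, we take $O=\emptyset$ and $\zeta=1$.

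\begin{propo}\label{basic}
For each $L$ there are $\delta_0,C>0$ with the following property. Let $v$ solve $P(h+e,g)$, where $e\in C(\Ob)$ and $|e|\le1$. Assume that $|Dv|\le L$ in $\K\cap\Omega$ and $v=g$ on $\K\cap\pO$. Let $\sigma=\pm1$, $w=\sigma(v-\phi)$ and $0<\delta\le\delta_0$, and assume that
\[
\min_{\Ob}w=0,\qquad\sigma e\le\delta\ \text{ in }\Omega,\qquad|e|\le\delta\ \text{ in }O .
\]
\begin{enumerate}[(i)]
\item If $\Sg\ne\pO$, then $\max w\le C\delta^{1/(p-1)}$.
\item If $\Sg=\pO$, then $\max w\le\min_\Gamma w+C\delta^{1/(p-1)}$ and $\int\zeta|e|\le C\delta$.
\end{enumerate}
\end{propo}

The proof combines truncation estimates as in \cite{BG} with the slicing method of \cite{BM}. Theorem \ref{th-flux} plays the part of Sobolev's inequality.

\begin{proof}
By (F2), $w\le C$. The function $w$ is a weak solution of
\begin{equation}\label{lin}
-\dv(ADw)+b\cdot Dw=\sigma e,
\end{equation}
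where $A$ and $b$ are the averages of $D\mathbf a(\xi)$ and $q|\xi|^{q-2}\xi$ over the segment $[D\phi,Dv]$. On $\K$ these coefficients are bounded, and
\[
A\ge C^{-1}(\rho+|Dw|)^{p-2}\mathrm{Id},\qquad|b\cdot Dw|\le C\rho^{q-1}|Dw|+C|Dw|^p .
\]
In particular, \eqref{lin} is uniformly elliptic in $Q_i''\cap\Omega$. For $k\ge0$ define the finite, nonincreasing function
\[
G(k)=\int_{\{w>k\}}\big(\delta\zeta+\zeta|b\cdot Dw|+|ADw||D\zeta|\big).
\]
Testing \eqref{lin} with $\zeta\min((w-s)^+,t-s)$ gives
\begin{equation}\label{flux}
\int_{\{s<w<t\}}\zeta\big(\rho^{p-2}|Dw|^2+|Dw|^p\big)\le CG(k)(t-s)\qquad\text{for }k\le s<t .
\end{equation}
Let $m_i$ and $M_i$ be the minimum and the maximum of $w$ on $\Gamma_i$.

\medskip\noindent\textbf{Step 1: near the singular set.} Apply Lemma \ref{loc} in $D_i$ to $z=(1+\sigma\delta)\phi+\sigma(M_i+\delta\|\phi\|_\infty)$, using \eqref{lyap}. If $\sigma=-1$, then $z\le\phi\le g$ on the boundary. If $\sigma=1$, the boundary points where $z<g$ are singular for $\phi$, and there is no test function at such points. We obtain
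\begin{equation}\label{layer}
w\le M_i+C_1\delta\qquad\text{in }D_i .
\end{equation}

\noindent\textbf{Step 2.} \emph{If $G(M_i)\le K\delta$, then}
\begin{equation}\label{collar}
M_i-m_i+\int_{\Gamma_i}|Dw|\le C(K)\delta .
\end{equation}

In $Q_i''\setminus\Omega$ set $w=0$, $A=\mathrm{Id}$, $b=0$. Since $w\ge0$, it is then a weak subsolution in $Q_i''$ of \eqref{lin} with right-hand side $\delta$. We use the linear theory of \cite[Chapter 8]{GT}, and let constants depend on $K$.

By \eqref{layer}, $z=(w-M_i-C_1\delta)^+$ vanishes on $D_i\cap Q_i''$, a fixed set of positive measure. Moreover $\zeta=1$ at the points of $Q_i''$ where $z>0$. So \eqref{flux} and Poincar\'e's inequality for $\min(z,t)$ give $|\{z>t\}\cap Q_i''|\le C\delta/t$ for all $t>0$. Thus $\|z\|_{L^{1/2}(Q_i'')}\le C\delta$. The local maximum principle, which holds for every positive exponent, gives $z\le C\delta$ in $Q_i'$.

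Hence $Z=M_i+C_2\delta-w$ is a nonnegative supersolution in $Q_i'$, with right-hand side $-\delta$, and $\min_{\Gamma_i}Z=C_2\delta$. If $Q_i'\subset\Omega$, then $Z$ solves an equation with right-hand side bounded by $\delta$, and Harnack's inequality gives $Z\le C\delta$ in $Q_i$. Otherwise $Z\ge M_i$ on a fixed ball in $Q_i'\setminus\Ob$. The weak Harnack inequality then gives $M_i\le C\delta$, so that $0\le w\le C\delta$ in $Q_i$. In both cases $\osc_{Q_i}w\le C\delta$. Caccioppoli's inequality now yields \eqref{collar}.

\medskip\noindent\textbf{Step 3: $G(0)\le C\delta$.} Let $\eps>0$ be small. Subdivide $[0,\max w]$ by at most $C(\eps)$ points, among them all the $m_i$ and $M_i$, so that consecutive points $k<l$ satisfy $l-k\le\eps$ and $|\{k<w<l\}|\le\eps$. Since $G(\max w)=0$, it suffices to show that $G(l)\le K\delta$ implies $G(k)\le C(K)\delta$, for an $\eps$ that does not depend on $K$.

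If $\Gamma_i$ meets $\{w>k\}$, then $M_i\ge l$, and so \eqref{collar} holds. Also $Dw=0$ a.e.\ on $\{w=l\}$. Using \eqref{flux} for the term $|Dw|^p$, we get
\begin{equation}\label{rec}
G(k)\le G(l)+C(K)\delta+C\eps G(k)+CX,\qquad X=\int_{\{k<w<l\}}\zeta\rho^{q-1}|Dw| .
\end{equation}

Suppose first that $(k,l)\subset[m_i,M_i]$ for some $i$. Then $l-k\le C(K)\delta$. By the Cauchy-Schwarz inequality and \eqref{flux}, $CX\le\frac14G(k)+C(K)\delta$.

Otherwise $\{k<w<l\}$ does not meet $\Gamma$. Then $U=\{k<w<l\}\cap\{\zeta=1\}$ is an open subset of $\Omega$, and $w:U\to(k,l)$ is proper. Theorem \ref{th-flux} and \eqref{flux} give $X\le C\eps^\theta G(k)$.

In both cases the terms containing $G(k)$ are absorbed when $\eps$ is small. This proves the claim.

If $\Sg=\pO$, we may test \eqref{lin} with $\zeta$. This gives $|\int\zeta e|\le G(0)\le C\delta$. Since $\sigma e\le\delta$, it follows that $\int\zeta|e|\le C\delta$.

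\medskip\noindent\textbf{Step 4: the levels above all the $M_i$.} Let $M=\max_iM_i$, with $M=0$ if $\Sg=\emptyset$, and let $\alpha(s)=|\{w>s,\ \zeta=1\}|$. For $k\ge M$ the set $\{w>k\}$ does not meet $\Gamma$. So the term $C(K)\delta$ in \eqref{rec} can be replaced by $\delta\alpha(k)$, and only the second case of Step 3 occurs. Running that induction on $[s,\max w]$ gives $G(s)\le C\delta\alpha(s)$ for $s\ge M$.

For $M\le s<t$, the function $\zeta\min((w-s)^+,t-s)$ vanishes on $\pO$. The Sobolev inequality in $W^{1,1}_0$, H\"older's inequality and \eqref{flux} give
\[
(t-s)\,|\{w\ge t,\ \zeta=1\}|^{1-1/N}\le C\big(\delta(t-s)\big)^{1/p}\alpha(s).
\]
If $t$ is the first level with $\alpha(t)\le\alpha(s)/2$, we deduce that $t-s\le C\delta^{1/(p-1)}\alpha(s)^{p/(N(p-1))}$. Summing a geometric series and recalling \eqref{layer}, we get $\max w\le M+C\delta^{1/(p-1)}$.

\medskip\noindent\textbf{Step 5: the remaining levels.} Let $m=0$ in case (i) and $m=\min_im_i$ in case (ii). By Steps 2 and 3, each interval $[m_i,M_i]$ has length at most $C\delta$. Let $(s,t)$ be a component of $(m,M)\setminus\bigcup_i[m_i,M_i]$.

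The function $\psi=\min(1,(w-s)^+/(t-s))$ is identically $0$ or identically $1$ on each $\Gamma_i$. Redefine it to be this constant in $D_i$. The new function is Lipschitz and equals $1$ on some $D_i$. It vanishes on $\pO\setminus\overline O$ in case (i), and on some $D_j$ in case (ii). By Poincar\'e's inequality and \eqref{flux},
\[
1\le C\int_\Omega|D\psi|^p\le C\delta(t-s)^{1-p}.
\]
Hence $M-m\le C\delta^{1/(p-1)}$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th-erg}}

Let $h=f+c$, so that $c(h)=0$, and let $g$ be a large constant. Then $\phi$ solves $P(h,g)$ and $\Sg=\pO$. As $\K\Subset\Omega$, the gradient bound required in Proposition \ref{basic} follows from Lemma \ref{int}.

The function $\tilde\phi$ is a constrained solution with source $h+e$, where $|e|\le2\|\tilde f-f\|_\infty$. Apply Proposition \ref{basic}(ii) with both signs, each time after adding a constant to $\tilde\phi$. This gives $\osc(\tilde\phi-\phi)\le C\delta^{1/(p-1)}$ for all $\delta\in(0,\delta_0]$ with $\delta\ge\|e\|_\infty$. Together with (F2), this proves \eqref{stab}.

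The next lemma completes the proof and also supplies the barriers for Section 5. Given a ball $B\Subset\Omega$, fix a continuous function $\chi\not\equiv0$ supported in $\overline B$, with $0\le\chi\le1$.

\begin{lem}\label{barr}
There are $\lambda_0,\vartheta\in(0,1]$ and $C$, depending on $B$, with the following property. For $\sigma=\pm1$ and $0<\lambda\le\lambda_0$, there are $\delta\in[\vartheta\lambda,\lambda]$ and a constrained solution $V$ of
\[
\A[V]=h+\sigma(\delta-\lambda\chi),\qquad\text{with}\quad0\le\sigma(V-\phi)\le C\lambda^{1/(p-1)}\ \text{ on }\Ob .
\]
If $2B\Subset\Omega\cap\{D\phi\ne0\}$, then also $|V-\phi|\le C\lambda$ in $B$.
\end{lem}
\begin{proof}
Let $V$ be an ergodic solution for the source $h-\sigma\lambda\chi$. By monotonicity, its ergodic constant is $\sigma\delta$ with $0\le\delta\le\lambda$. Normalize $V$ so that $w=\sigma(V-\phi)$ has minimum $0$. The bound on $\Ob$ follows from \eqref{stab}.

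Choose $O$ disjoint from $\overline B$. Proposition \ref{basic}(ii), applied with any parameter $\delta'\in(\delta,\delta_0]$, gives $\lambda\int\chi\le C\delta'$. Hence $\delta\ge\vartheta\lambda$.

In particular $\delta>0$. Lemma \ref{loc} in $\Ob\setminus\overline B$ then shows that $w$ attains its minimum in $\overline B$. Under the last assumption, \eqref{lin} is uniformly elliptic in $2B$, with right-hand side bounded by $\lambda$. Harnack's inequality gives $w\le C\lambda$ in $B$.
\end{proof}

Now let $z$ be a subsolution of $\A[z]\le h$ in $\Omega$, extended to $\Ob$ by (F2). Take $V$ as in Lemma \ref{barr} with $\sigma=1$. By Lemma \ref{loc}(i), $z-V$ attains its maximum in $\overline B$. Letting $\lambda\to0$, we find that $z-\phi$ attains its maximum in $\overline B$. Since $B$ is arbitrary, $z-\phi$ is constant.\qed

\subsection{Proof of Theorem \ref{th-dir}}

Assume first that $g$ is $C^2$. For small $\delta\ne0$ we have $c(f+\delta)<0$, and we choose a solution $V^\delta$ of $P(f+\delta,g)$ as in Section 2. By (F3), $V^\delta$ is nondecreasing in $\delta$. By (F2), it converges uniformly, as $\delta\uparrow0$, to a solution $v$ of \eqref{stat}. Since $c\ne0$, Proposition \ref{sing} shows that the singular set of $v$ is not all of $\pO$.

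We apply Proposition \ref{basic} with $v$ as the reference solution. The set $\K\cap\pO$ is covered by finitely many balls $B_{r/8}(x_0)$ with $r\le r_0$ and $\Theta_v(x_0,r)<\eps_0$. These inequalities also hold for $V^{\delta_1}$, for some $\delta_1<0$. By Lemma \ref{bdry}(iii), for $\delta\ge\delta_1$ we have $V^\delta\ge V^{\delta_1}\ge g-Cd$ in the balls $B_{r/4}(x_0)$. By Lemmas \ref{bdry}(ii) and \ref{int}, the hypotheses of Proposition \ref{basic} hold with a fixed $L$. Therefore, for small $\delta>0$,
\begin{equation}\label{Vd}
v-C\delta^{1/(p-1)}\le V^{-\delta}\le v\le V^\delta\le v+C\delta^{1/(p-1)} .
\end{equation}
By (F3), $z\le V^\delta$ and $V^{-\delta}\le y$ in $\Omega$. Letting $\delta\to0$ gives $z\le v\le y$. In the same way $V^{-\delta}\le\tilde v\le V^\delta$ if $\delta>\|\tilde f-f\|_\infty$, which is the stability estimate.

If $g$ is only continuous, choose $g_1$ of class $C^2$ with $g_1\le g\le g_1+\eps$. Then $z-\eps$ and $y$ are a subsolution and a supersolution of $P(f,g_1)$. So $z-\eps\le y$ in $\Omega$, for every $\eps>0$. Existence was shown in Section 2.\qed

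\section{Proof of Theorem \ref{th-time} and Optimality of the Rate}

\subsection{The case $c<0$}

Assume that $g$ is $C^2$. By (F1), $M(t)=\|u(\cdot,t)-v\|_\infty$ is nonincreasing. If $M(t_0)\le M$, then (F1) also gives
\[
V^{-\delta}-M+\delta t\le u(\cdot,t_0+t)\le V^\delta+M-\delta t\qquad\text{for }0\le t\le M/\delta .
\]
By \eqref{Vd}, $M(t_0+M/\delta)\le C\delta^{1/(p-1)}$. We use this successively with $\delta_j=2^{-j}\delta_0$, where $\delta_0$ is small. We get $M(t_j)\le C\delta_j^{1/(p-1)}$ at times $t_j\le C\delta_j^{-(p-2)/(p-1)}$, which is \eqref{rate}.

For continuous $g$, use the barriers associated with a $C^2$ datum $g_1$ such that $|g-g_1|\le\eps$, shifted by $\pm\eps$. By Theorem \ref{th-dir}, the two stationary solutions differ by at most $\eps$. Hence $\limsup M(t)\le2\eps$.

\subsection{Regularity and a weak Harnack inequality in time}

From now on $(c,\phi)$ solves \eqref{erg} and $h=f+c$. The first lemma uses the scaling argument of B\'enilan and Crandall \cite{BC}.

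\begin{lem}\label{hold}
For $t\ge1$ we have $[u(\cdot,t)]_\beta\le C$, where $C$ depends on $u_0$ only through $\|u_0\|_\infty$.
\end{lem}
\begin{proof}
For $\mu<1$ close to $1$, the function $\mu u(x,\mu^{p-2}t)-C(1-\mu)(1+t)$ is a subsolution of \eqref{pb}--\eqref{bd}, because $\mu^q\le\mu^{p-1}$. So it lies below $u$. At $t=1$ this gives $u(\cdot,1-s)\le u(\cdot,1)+Cs$ for small $s>0$. By (F1), $u(\cdot,t-s)\le u(\cdot,t)+Cs$ for all $t\ge1$. Thus $u+Ct$ is nondecreasing for $t\ge1$. A penalization in time shows that $\A[u(\cdot,t)]\le f+C$ in the viscosity sense for $t>1$. We conclude by (F2).
\end{proof}

The second lemma is proved in Appendix A.

\begin{lem}\label{lip}
Let $B_{4R}(x_0)\Subset\Omega\cap\{D\phi\ne0\}$, with $R\le1/8$, and let $\Lambda\ge1$. There are $L,M_0>0$ with the following property. Let $\phi+w$ solve $u_t+\A[u]=h$ in $B_{4R}(x_0)\times(-1,1)$, with $[w(\cdot,t)]_\beta\le\Lambda$ for all $t$ and $\osc w\le M\le M_0$. Then $w(\cdot,0)$ is $LM$-Lipschitz in $B_R(x_0)$.
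\end{lem}

We now transport a lower bound from one ball to all of $\Ob$, across the set where the equation degenerates. The bound on the ball is only assumed for half of the times. We deal with this by a covering argument in the time variable, modeled on that of Krylov and Safonov \cite{KS}.

\begin{propo}\label{harn}
Let $B$ be a ball with $2B\Subset\Omega\cap\{D\phi\ne0\}$. There are $m_*,\theta_0,C>0$ with the following property. Let $w\ge0$ be continuous on $\Ob\times[0,2T]$. Assume that $\phi+w$ is a constrained supersolution, or that $\phi-w$ is a subsolution, of $u_t+\A[u]=h$. If $0<m\le m_*$, $T\ge Cm^{2-p}$ and
\[
\big|\{t\in[0,T]:\ w(\cdot,t)\ge m\text{ in }2B\}\big|\ge T/2,
\]
then $w(\cdot,2T)\ge\theta_0m$ on $\Ob$.
\end{propo}
\begin{proof}
We treat the supersolution $y=\phi+w$. The other case is symmetric and uses $\sigma=1$ in Lemma \ref{barr}. Let $b(t)=\min_{\overline B}w(\cdot,t)$ and $\eta=\vartheta/8$.

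\medskip\noindent\textbf{Step 1.} \emph{Let $\tau=t-s\ge1$ and $0<m'\le\vartheta\lambda_0$. Assume that $b\ge m'$ on a finite union of intervals $E\subset[s,t]$ with $|E|\ge(1-\eta)\tau$. Then}
\begin{equation}\label{grow}
b(t)\ge\tfrac34m'-Cm'/\tau,\qquad\min_{\Ob}w(\cdot,t)\ge\tfrac34m'-C(m'/\tau)^{1/(p-1)} .
\end{equation}

Take $V\le\phi$ from Lemma \ref{barr}, with $\sigma=-1$ and $\lambda=m'/(\vartheta\tau)$. Let $\Lambda(t')=\min_{\Ob}(y(\cdot,t')-V)\ge0$. Since $V-\lambda t'$ is a subsolution, $\Lambda(t')+\lambda t'$ is nondecreasing by (F1).

Suppose that $\Lambda(t_1)<b(t_1)$. For $t'\ge t_1$ close to $t_1$, the function $z=y-\Lambda(t_1)-\delta(t'-t_1)$ is then larger than $V$ on $\overline B$. Outside $\overline B$ it is a constrained supersolution of $u_t+\A[u]=h-\delta+\lambda\chi$. So $\min(z,V)$ is a constrained supersolution of this equation on all of $\Ob$, and (F1) gives $z\ge V$. Thus the lower right derivative of $\Lambda$ is at least $\delta\ge\vartheta\lambda$ at each time in $E\cap[s,t)$ where $\Lambda<m'$.

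If $\Lambda<m'$ throughout $[s,t]$, it follows that $\Lambda(t)\ge\vartheta\lambda(1-\eta)\tau-\lambda\eta\tau\ge\frac34m'$. Otherwise we start from the last time at which $\Lambda\ge m'$, and get $\Lambda(t)\ge m'-\lambda\eta\tau\ge\frac34m'$. The bounds on $\phi-V$ now give \eqref{grow}.

Fix $\tau_0\ge1$ so that \eqref{grow} gives $b(t)\ge m'/2$ whenever $\tau\ge\tau_0$. By the choice of the constants in the statement, we may assume that $T\ge2\tau_0$.

\medskip\noindent\textbf{Step 2.} Write $2B=B_r(x_0)$, and let $\psi=(1-|x-x_0|^2/r^2)^2$. The equation is uniformly elliptic near $\phi$ in $2B$. So, for small $\eps>0$,
\[
\A[\phi+\eps\psi]-h\le\eps\big(C\psi^{1/2}-C^{-1}\big)<K\eps\psi\qquad\text{in }2B .
\]
Hence $\phi+me^{-Kt}\psi$ is a strict classical subsolution in $2B$ if $m_*$ is small. It equals $\phi\le y$ on $\partial(2B)$. Therefore $w(\cdot,t)\ge m$ in $2B$ implies $b\ge m_0:=\frac12e^{-K\tau_0}m$ on $[t,t+\tau_0]$.

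Let $E_0$ be the union of these intervals over the times $t\in[0,T]$ given by the hypothesis. It is a finite union of closed intervals of length at least $\tau_0$. It lies in $[0,3T/2]$, and $|E_0|\ge T/2$.

\medskip\noindent\textbf{Step 3.} Fix $T'\in[3T/2,2T]$. We construct sets $E_j\subset[0,T']$, again finite unions of closed intervals of length at least $\tau_0$, with $b\ge2^{-j}m_0$ on $E_j$. Given $E_j$, put
\[
\varphi(t)=|E_j\cap[0,t]|-(1-\eta)t,\qquad Y=\big\{t\in[0,T']:\ \varphi(t)>\textstyle\min_{[0,t]}\varphi\big\},\qquad E_{j+1}=\overline Y .
\]
Then $E_j\subset E_{j+1}$. Each component of $Y$ begins at the left endpoint $s$ of a component of $E_j$, and $\varphi(t)>\varphi(s)$ on it. If $t-s\le\tau_0$, then $t\in E_j$. If $t-s>\tau_0$, Step 1 applies on $[s,t]$. In both cases $b(t)\ge2^{-j-1}m_0$.

If $T'\notin E_{j+1}$, then $\varphi$ takes the same value at both ends of each component of $Y$. So $|E_{j+1}|=|E_j|/(1-\eta)$. Since $|E_0|\ge T'/4$, we must have $T'\in E_J$ for an integer $J$ that depends only on $\eta$.

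Thus $b\ge m_1:=2^{-J}m_0$ on $[3T/2,2T]$. The second inequality in \eqref{grow}, on this interval, gives $w(\cdot,2T)\ge m_1/2$ as soon as $T\ge Cm^{2-p}$.
\end{proof}

\subsection{The case $c>0$}

By (F1), $w=u+ct-\phi$ satisfies $|w|\le C$. So there is $t_1\ge1$ such that $u<g$ on $\pO$ for $t\ge t_1$. From then on, $\phi+w$ is a constrained solution of $u_t+\A[u]=h$. Hence $\max w(\cdot,t)$ is nonincreasing and $\min w(\cdot,t)$ is nondecreasing. Let $M(t)$ be their difference.

By Proposition \ref{sing}, there is $x_0\in\Omega$ with $D\phi(x_0)\ne0$. We can fix a ball $B$ centered at $x_0$, as in Proposition \ref{harn}, such that
\[
\osc_{2B}w(\cdot,t)\le M/2\qquad\text{whenever }t_0\ge t_1,\quad M(t_0)\le M,\quad t\ge t_0+1 .
\]
This follows from Lemma \ref{lip} for $M\le M_0$, and from Lemma \ref{hold} for $M\ge M_0$.

Suppose that $M(t_0)\le M\le C$. After adding a constant, $0\le w\le M$ for $t\ge t_0$. At each time $t\ge t_0+1$, either $w\ge M/4$ in $2B$ or $M-w\ge M/4$ in $2B$. One of these alternatives holds for at least half of the times in $[t_0+1,t_0+1+T]$. Apply Proposition \ref{harn} to $w$ or to $M-w$, with $m=\min(M/4,m_*)\ge M/C$. We obtain a fixed $\theta_1\in(0,1)$ such that
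\[
M(t_0+CM^{2-p})\le(1-\theta_1)M .
\]
By iteration, $M(t)\le C(1+t)^{-1/(p-2)}$. The maximum and the minimum of $w(\cdot,t)$ therefore converge to a common limit $k$, and $|w(\cdot,t)-k|\le M(t)$. This is \eqref{rate}, with $u_\infty=\phi+k$.

\subsection{The case $c=0$}

By (F1), $k(t)=\max(u(\cdot,t)-\phi)$ is nonincreasing and bounded. Let $k$ be its limit. We first show that $\phi+k\le g$ on $\pO$.

For $\delta>0$ let $V^\delta$ solve $P(f+\delta,g)$, as in Section 2. By (F1), $u\le V^\delta+(C-\delta t)^+$, so $k\le\max(V^\delta-\phi)$. Along a sequence $\delta\to0$, $V^\delta$ converges uniformly to a solution of \eqref{stat}. By Theorem \ref{th-erg}, this limit is $\phi+k'$ for a constant $k'$. So $k\le k'$, and $\phi+k\le g$ on $\pO$.

For $\eps>0$, it follows that $y=\min(u,\phi+k-\eps)$ is a constrained supersolution. So $l(t)=\min(y(\cdot,t)-\phi)$ increases to a limit $l\le k-\eps$. Suppose that $4m:=k-\eps-l>0$. By Lemma \ref{hold}, we can choose $B$ as in Proposition \ref{harn} with $\osc_{2B}(u(\cdot,t)-\phi)\le m$ for $t\ge1$. At each such time, either $y-\phi\ge l+m$ in $2B$, or $u-\phi\le k-m$ in $2B$.

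Let $m'=\min(m,m_*)$ and $t_0\ge1$. Apply Proposition \ref{harn} to $y-\phi-l(t_0)$ or to $\phi+k(t_0)-u$. For a fixed $T$, it gives
\[
l(t_0+2T)\ge l(t_0)+\theta_0m'\qquad\text{or}\qquad k(t_0+2T)\le k(t_0)-\theta_0m' .
\]
This is impossible for large $t_0$. Hence $l=k-\eps$ for every $\eps>0$, and $u\to\phi+k$ uniformly. The proof of Theorem \ref{th-time} is complete.\qed

\subsection{Optimality of the exponents}\label{sec-opt}

Let $\Omega=B_1$. By Theorem \ref{th-erg}, the ergodic solution for the source $0$ is radial. By Proposition \ref{sing}, its radial derivative is positive near $\pO$. Modify it away from $\pO$ into a smooth radial function $\phi$ such that $\phi'=0$ for $r\le1/2$, $\phi'>0$ for $r>1/2$, and $\phi'=e^{-1/(r-1/2)}$ for $r$ slightly larger than $1/2$. Then $f=\A[\phi]-1$ is smooth on $\Ob$, and $(1,\phi)$ solves \eqref{erg}.

Take $\psi\in C_c^\infty(B_{1/2})$ with $\osc\psi=1$, and let $u_0=\phi+\eps\psi$ and $g=\phi$. Then $|\A[u_0]-f-1|\le C\eps^{p-1}$. So the exponent in \eqref{stab} cannot be increased. Moreover, $|u+t-u_0|\le C\eps^{p-1}t$ by (F1). At $t=\eps^{2-p}/4C$, the function $u+t$ is therefore at distance at least $\eps/4$ from every $\phi+k$. Hence the bound \eqref{rate}, which is uniform on bounded sets of initial data, cannot be improved for $c>0$.

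For $c<0$, the same argument applies with $f=g=0$ and $u_0=\eps\psi$. (Here $c(0)<0$ by Theorem \ref{th-erg}, since constants are not constrained solutions.) In this case the rate is attained by individual solutions \cite{LS}.

\section*{Appendix: Two Technical Results}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lem}{0}
\renewcommand{\thesection}{\Alph{section}}

\subsection*{A: Lipschitz Estimates}

We use the method of Ishii and Lions \cite{IL}. Let $R\le1/8$, and let $w$ be a viscosity solution of
\[
w_t-\tr\big(A(x,Dw)D^2w\big)+H(x,Dw)=0\qquad\text{in }B_{4R}\times(-1,1),
\]
with $A\ge0$ and $H$ continuous, $[w(\cdot,t)]_\beta\le\Lambda$ and $\osc w\le M\le\Lambda$. Below, $C$ may depend on $R$ and $\Lambda$, but not on $L$ or $M$.

Let $\nu=\beta/4$ and $\omega(s)=s-s^{1+\nu}/4$. For $x_0\in B_R$ consider, on $\overline B_{3R}\times\overline B_{3R}\times[-R,R]$,
\[
\Phi=w(x,t)-w(y,t)-LM\omega(|x-y|)-MR^{-2}\big(|x-x_0|^2+t^2\big).
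\]
If $\Phi\le0$ for every $x_0$, then $w(\cdot,0)$ is $LM$-Lipschitz in $B_R$. Suppose instead that $\Phi$ has a positive maximum at $(x,y,t)$, and put $s=|x-y|$. Then
\begin{equation}\label{a1}
0<s\le2/L,\qquad LMs\le2\Lambda s^\beta,\qquad M|x-x_0|^2\le\Lambda s^\beta .
\end{equation}
The maximum point is interior if $L$ is large. The gradients of the test functions at $y$ and at $x$ are
\[
\eta=LM\omega'(s)\frac{x-y}s,\qquad\xi=\eta+2MR^{-2}(x-x_0).
\]
They satisfy $LM/2\le|\eta|\le LM$ and $|\xi-\eta|\le C\min(M,s^{\beta/2})$.

The parabolic theorem of sums \cite[Theorem 8.3]{CIL} provides second order jets with matrices $X+2MR^{-2}\mathrm{Id}$ at $x$ and $Y$ at $y$, where
\[
X\le Y,\qquad|X|\le CLM/s,\qquad\tr(Y-X)\ge LMs^{\nu-1}/C .
\]
Their time components differ by at most $CM$. Let $\lambda$ be the least eigenvalue of $A(y,\eta)$. Subtracting the two viscosity inequalities gives
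\begin{equation}\label{a2}
\lambda LMs^{\nu-1}\le C\Big(M+M|A(x,\xi)|+\frac{LM}s|A(x,\xi)-A(y,\eta)|+|H(x,\xi)-H(y,\eta)|\Big).
\end{equation}

\noindent\textbf{The bound used in Lemma \ref{int}.} Take $w=v$, $A=D\mathbf a(\xi)$ and $H=|\xi|^q-h(x)$. By (F2), we may take $M=\Lambda\ge1$. Dividing \eqref{a2} by $L^{p-1}$, we get
\[
s^{\nu-1}\le C\big(1+s^{\beta/2-1}+L^{q-p}s^{\beta/2}\big).
\]
By \eqref{a1}, $L^{q-p}\le Cs^{(\beta-1)(q-p)}=Cs^{-\beta}$. So $s^{\nu-1}\le Cs^{\beta/2-1}$. This is false for large $L$, since $s\le2/L$ and $\nu<\beta/2$.

\medskip\noindent\textbf{Proof of Lemma \ref{lip}.} Take $A(x,\xi)=D\mathbf a(D\phi(x)+\xi)$ and
\[
H(x,\xi)=|D\phi+\xi|^q-|D\phi|^q-\tr\big((A(x,\xi)-A(x,0))D^2\phi\big).
\]
If $LM$ is below a fixed constant, then $A$ is uniformly elliptic and Lipschitz at the points considered, and $|H|\le CLM$ there. Dividing \eqref{a2} by $LM$ gives again $s^{\nu-1}\le Cs^{\beta/2-1}$. We reach a contradiction by choosing first $L$ large and then $M_0$ small.\qed

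\subsection*{B: Poincar\'e Inequalities on Semialgebraic Sets}
\setcounter{section}{2}\setcounter{equation}{0}\setcounter{lem}{0}

A semialgebraic set has complexity at most $n$ if it is described by at most $n$ polynomials of degree at most $n$. The complexity of a function is that of its graph. We use the following consequence of Kurdyka's decomposition into L-regular cells \cite{K}, in its version with parameters \cite{KP}.

\emph{A bounded semialgebraic set in $\R^N$ of complexity at most $n$ is, up to a null set, a disjoint union of at most $C$ subsets, each of which has the form
\begin{equation}\label{band}
\{(x',x_N):\ x'\in X',\ a(x')<x_N<b(x')\}
\end{equation}
in suitable orthonormal coordinates. Here $X'$ is open, $a<b$ are $C^1$ with $|Da|,|Db|\le C$, the set $X'$ and the functions $a,b$ are semialgebraic of complexity at most $C$, and $C=C(n,N)$.}

\begin{lem}\label{semi}
Let $X\subset B_R\subset\R^N$, $N\ge1$, be semialgebraic of complexity at most $n$, and let $0<\eta<1/2$. Then $X$ contains at most $C|\log\eta|^N$ disjoint open sets $Y$ that cover it up to measure $\eta$ and satisfy
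\begin{equation}\label{poinc}
\inf_{k\in\R}\int_Y|\psi-k|\le C\int_Y|D\psi|
\end{equation}
for all bounded, locally Lipschitz functions $\psi$ on $Y$. Here $C=C(n,N,R)$.
\end{lem}
\begin{proof}
For $N=1$, $X$ is a union of a bounded number of points and intervals, and the claim is clear. We argue by induction on $N$, and may assume that $X$ has the form \eqref{band}. It is enough to reach an error $C\eta$.

The part of $X$ where $b-a\le2\eta$ has measure at most $C\eta$. The rest lies above at most $C|\log\eta|$ of the sets $X_i'=\{2^{-i}<b-a\le2^{1-i}\}$, which have bounded complexity. By induction, each $X_i'$ is split, up to measure $\eta$, into open sets $Y'$ satisfying \eqref{poinc}. Let $Y$ be the part of $X$ above $Y'$. The total measure lost is at most $C\eta+\sum_i2^{1-i}\eta\le C\eta$.

By Fubini's theorem, \eqref{poinc} holds on $Y'\times(0,1)$. The map $(x',t)\mapsto(x',a+t(b-a))$ is a diffeomorphism from this set onto $Y$. Its differential is bounded by $C$, and its Jacobian lies between $2^{-i}$ and $2^{1-i}$. A change of variables gives \eqref{poinc} on $Y$.
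\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} A. Attouchi, G. Barles, Global continuation beyond singularities on the boundary for a degenerate diffusive Hamilton-Jacobi equation, \emph{J. Math. Pures Appl.} 104 (2015); arXiv:1311.3593.
\bibitem{BB} G. Barles, J. Busca, Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term, \emph{Comm. Partial Differential Equations} 26 (2001).
\bibitem{BD} G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations, \emph{J. Math. Pures Appl.} 83 (2004).
\bibitem{BC} Ph. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.
\bibitem{BDL} I. Birindelli, F. Demengel, F. Leoni, $C^{1,\gamma}$ regularity for singular or degenerate fully nonlinear operators and applications, arXiv:1901.05400.
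\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989).
\bibitem{BM} G. Bottaro, M. E. Marina, Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati, \emph{Boll. Un. Mat. Ital.} 8 (1973).
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{DS} L. Damascelli, B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, \emph{J. Differential Equations} 206 (2004).
\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983).
\bibitem{FPS} R. Filippucci, P. Pucci, Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton-Jacobi equations, \emph{Comm. Partial Differential Equations} 45 (2020).
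\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{KS} N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).
\bibitem{K} K. Kurdyka, On a subanalytic stratification satisfying a Whitney property with exponent 1, in \emph{Real Algebraic Geometry}, Lecture Notes in Math. 1524, Springer, 1992.
\bibitem{KP} K. Kurdyka, A. Parusi\'nski, Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture, \emph{Adv. Stud. Pure Math.} 43 (2006).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints I, \emph{Math. Ann.} 283 (1989).
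\bibitem{LS} Ph. Lauren\c cot, C. Stinner, Convergence to separate variables solutions for a degenerate parabolic equation with gradient source, \emph{J. Dynam. Differential Equations} 24 (2012).
\bibitem{LP} T. Leonori, A. Porretta, Large solutions and gradient bounds for quasilinear elliptic equations, \emph{Comm. Partial Differential Equations} 41 (2016).
\bibitem{LPR} T. Leonori, A. Porretta, G. Riey, Comparison principles for $p$-Laplace equations with lower order terms, \emph{Ann. Mat. Pura Appl.} 196 (2017).
\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).
\bibitem{MO} M. Medina, P. Ochoa, On viscosity and weak solutions for non-homogeneous $p$-Laplace equations, \emph{Adv. Nonlinear Anal.} 8 (2019).
\bibitem{N} S. E. Nikitin, Boundary gradient asymptotics for superquadratic viscous Hamilton-Jacobi equations via optimal control, arXiv:2611.27484.
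\bibitem{T} T. Tabet Tchamba, Large time behavior of solutions of viscous Hamilton-Jacobi equations with superquadratic Hamiltonian, \emph{Asymptot. Anal.} 66 (2010).
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).
\bibitem{Y} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.} 264 (1983).
\end{thebibliography}
\end{document}
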